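\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{qst}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\kbar}{\overline k}
\newcommand{\etat}{\eta_{\mathrm{top}}}
\newcommand{\nut}{\nu_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\GW}{GW}
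\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Rl}{Re}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Periodic orbits and motivic invariants]{Periodic orbits and the derived $\mathbb A^1$-Euler characteristic of an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42, 19B99, 19G38, 55R12}
\keywords{Motivic homotopy theory, $K$-theory of varieties, periodic points}

\begin{abstract}
The derived $\mathbb A^1$-Euler characteristic sends an automorphism of a variety to an element of the first motivic stable stem, which is an extension of $\{\pm1\}\times k^\times/k^{\times2}$ by $K_2^M(k)/24$. For smooth projective varieties, Azouri, Nanavaty and Pajwani identified the image of this element in the quotient. We determine the element itself, for every automorphism of every variety over a perfect field of characteristic not $2$. It has two terms: a quadratic count of periodic orbits, and the Bockstein of a character recording how the Galois group rotates these orbits. For smooth projective varieties we compute the terms by coherent and \'etale cohomology. For involutions we obtain a closed formula, which shows that the invariant is not determined by the action on the Chow motive. We also compute the Hermitian part of the invariant on the whole of $K_1(\Var_k)$.
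\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic not $2$. Traces in the stable motivic homotopy category $\SH(k)$ refine the Euler characteristic of a $k$-variety $X$ to a class $\chi_0(X)$ in the Grothendieck--Witt ring $\GW(k)$. When $X$ is smooth and projective, Levine and Raksit \cite{LR} identify this class with the cup product form on
\[
\Hdg(X)=\bigoplus_{i,j}H^i(X,\Omega^j_{X/k})[j-i].
\]
In characteristic $0$, Nanavaty \cite{Nan} lifted $\chi_0$ to a map of spectra $K(\Var_k)\to\End(\one_k)$. Azouri, Nanavaty and Pajwani \cite{ANP} extended this map to positive characteristic, after inverting the characteristic, and studied the homomorphism
\[
\chi_1\colon K_1(\Var_k)\longrightarrow \Pi(k):=\pi_1\End(\one_k).
\]
Every automorphism $f$ of a variety $X$ has a class $[X,f]$ in the source. By R\"ondigs--Spitzweck--\O stv\ae r \cite{RSO}, the target lies in an exact sequence
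\begin{equation}\label{eq:RSO}
0\to K_2^M(k)/24\to\Pi(k)\xrightarrow{\ u\ }\{\pm1\}\times k^\times/k^{\times2}\to0,
\end{equation}
where $u$ is induced by the unit of Hermitian $K$-theory. The quotient is generated over $\GW(k)$ by the topological Hopf map $\etat$.

The second main theorem of \cite{ANP} states that, for $X$ smooth and projective, $u\chi_1([X,f])$ consists of the determinant and the spinor norm of $f$ on $\Hdg(X)$. That paper leaves open the contribution of $K_2^M(k)/24$, as well as the relation between $\chi_1$ and motivic Lefschetz traces. This leads to the following question.

\begin{qst}
What is $\chi_1([X,f])$ in $\Pi(k)$? Is it determined by the action of $f$ on the cohomology of $X$?
\end{qst}

We answer the first part by a formula, and the second part in the negative.

The group $\Pi(k)$ is killed by $24$, so we work at a prime $p\in\{2,3\}$ different from the characteristic. (In characteristic $3$ the $3$-primary part is zero.) Call $f$ \emph{$p$-unipotent} if its order on $H^*_c(X_{\kbar},\F_p)$ is a power of $p$. There is no loss in assuming this. Indeed, if $d$ is the prime-to-$p$ part of the order, then $f^{d^2}$ is $p$-unipotent, and $d^2$ acts as the identity on $\Pi(k)_{(p)}$.

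Let $m$ be a power of $p$. The generator $\gamma$ of $C_m=\Z/m$ acts on $X^m$ by $\gamma(x_1,\dots,x_m)=(x_2,\dots,x_m,x_1)$. Let $X^{[m]}\subset X^m$ be the locus where this action is free, and put
\[
\Psi_m=\gamma^{-1}\circ f^{\times m}.
\]
The fixed points of $\Psi_m$ on $X^{[m]}$ are the points of $X$ of exact period $m$. From the equivariant Lefschetz class of $\Psi_m$ we extract (Definition \ref{def:index}) a character
\[
\psi_m(f)\in H^1(k,\Q/\Z)
\]
and, when $p=2$, a class $a_m(f)\in\GW(k)/(2,I^3)$, where $I$ is the augmentation ideal. One should think of $a_m(f)$ as the quadratic count of orbits of length $m$, and of $\psi_m(f)$ as the total angle through which the Galois group rotates them.

Finally, let $\beta\colon H^1(k,\Q/\Z)\to H^2(k,\Z/24)\cong K_2^M(k)/24$ be the Bockstein followed by the norm residue isomorphism. This involves a choice of generator of $\Z/24$, which is fixed once and for all in Definition \ref{def:beta}.

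\begin{maintheorem}\label{main:orbits}
Let $X$ be any $k$-variety, of dimension $n$. Let $f$ be a $p$-unipotent automorphism of $X$, of order $q$ on $H^*_c(X_{\kbar},\F_p)$. For every power $N$ of $p$ with $N\ge52(2n+1)q$,
\[
\chi_1([X,f])_{(p)}=\etat\cdot\Big(\chi_0(X)-\sum_{m\mid N}a_m(f)\Big)+\beta\Big(\sum_{m\mid N}\psi_m(f)\Big),
\]
where the first term is omitted if $p=3$.
\end{maintheorem}

The characters $\psi_m(f)$ are computed in ordinary \'etale cohomology, by \eqref{eq:psi}. Under the hypotheses of \cite{ANP}, the other term is computed in coherent cohomology. For $X$ smooth and projective, the coherent cohomology of the derived fixed scheme of $f^m$ is an orthogonal representation of $C_m$ (Definition \ref{def:H}). Let $Q_m(f)\in\GW(k)$ be the class of its invariant part.

\begin{maintheorem}\label{main:Hodge}
In Theorem \ref{main:orbits}, let $X$ be smooth and projective and let $p=2$. Then
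\[
\chi_1([X,f])_{(2)}=\etat\cdot\Big([\Hdg(X)]+\langle N\rangle Q_N(f)+\langle1,2\rangle\sum_{m\mid N,\ m<N}Q_m(f)\Big)+\beta\Big(\sum_{m\mid N}\psi_m(f)\Big).
\]
\end{maintheorem}

If $f$ has finite order, the powers of $X$ are not needed: the Hodge forms of the fixed loci and some determinants suffice (Proposition \ref{prop:finite}). For involutions the answer is short.

\begin{maintheorem}\label{main:involution}
Let $f$ be an involution of a smooth projective variety $X$, and let $\Hdg(X)^-$ be the $(-1)$-eigenspace of $f$. Then
\[
\chi_1([X,f])=\etat\cdot\langle2\rangle[\Hdg(X)^-]+\big\{-1,\ \disc\big(\chi_0(X)-\chi_0(X^f)\big)\big\}.
\]
Consequently $\chi_1([\PP^1,g])=\{-1,\det g\}$ for every $g\in\mathrm{PGL}_2(k)$. In particular, over $\Q$ there are automorphisms which act as the identity on the Chow motive and have non-zero $\chi_1$.
\end{maintheorem}

Applying $u$ to the first formula recovers the theorem of \cite{ANP} for involutions.

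Our last result computes $u\chi_1$ on every class in $K_1(\Var_k)$. The action of $\sigma\in\Gal_k$ on compactly supported $2$-adic cohomology gives a map $K(\Var_k)\to K(\Q_2)^{S^1}$. It sends $\xi\in K_1(\Var_k)$ to a pair $(\det\xi,\{\xi,\sigma\})\in K_1(\Q_2)\oplus K_2(\Q_2)$.

\begin{maintheorem}\label{main:all}
Let $\xi\in K_1(\Var_k)$. Then $\det\xi\equiv(-1)^j\pmod 4$ for some $j\in\{0,1\}$. There is a unique $s\in k^\times/k^{\times2}$ such that the Hilbert symbol of $\{\xi,\sigma\}$ equals $\sigma(\sqrt s)/\sqrt s$ for all $\sigma\in\Gal_k$. Moreover
\[
u\chi_1(\xi)=\big((-1)^j,\ 2^js\big).
\]
\end{maintheorem}

We do not obtain a formula for the $K_2^M(k)/24$ part of $\chi_1$ outside the subgroup of $K_1(\Var_k)$ generated by automorphisms.

Several ideas come from elsewhere. The map $\Psi_m$ is due to Fuller \cite{Ful}, and the integer orbit counts to Dold \cite{Dold}. Malkiewich and Ponto \cite{MP} treat them as equivariant traces. The link between transfers for cyclic groups and the circle transfer is central to the work of B\"okstedt--Hsiang--Madsen \cite{BHM}. Quadratic traces of iterates are studied in \cite{BHSVW}, and equivariant de Rham forms in \cite{PP}. Campbell--Wolfson--Zakharevich \cite{CWZ} introduced the $2$-adic Hilbert symbol as an invariant of $K_1(\Var_k)$, and Theorem \ref{main:all} compares this type of invariant with that of \cite{ANP}.

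\subsection{Outline of the paper}
Section \ref{sec:prelim} recalls traces and shows that \'etale realisation detects $\Pi(k)$. Section \ref{sec:orbits} proves Theorem \ref{main:orbits}. The idea is that a high iterate of $f$ is $p$-adically close to the identity, and that $f$ acts on the fixed points of this iterate through a finite cyclic group. Section \ref{sec:Hermitian} proves Theorem \ref{main:Hodge}, using the Atiyah--Segal completion theorem. Section \ref{sec:examples} treats automorphisms of finite order and proves Theorem \ref{main:involution}. Section \ref{sec:all} proves Theorem \ref{main:all}.

\subsection{Notation and conventions}
\begin{itemize}
\item A variety is a reduced separated $k$-scheme of finite type. The exponential characteristic is inverted in $\SH(k)$.
\item We identify $\pi_0\End(\one_k)$ with $\GW(k)$ by Morel's theorem. Thus $\langle a\rangle=1+\eta[a]$, where $\eta$ is the motivic Hopf map. The discriminant of a form is its determinant, and the reflection in a vector $v$ has spinor norm $B(v,v)$.
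\item The first map in \eqref{eq:RSO} sends $\{a,b\}$ to $\nu[a][b]$, where $\nu$ is the second motivic Hopf map. We have $12\nu=\eta^2\etat$; see \cite[\S1.2]{RSO}. Hence
\begin{equation}\label{eq:12}
\etat(\langle a\rangle-1)(\langle b\rangle-1)=12\{a,b\}.
\end{equation}
\item We write $\Sph$ for the sphere spectrum, and $E^B$ for the spectrum of maps from a space $B$ to a spectrum $E$. Thus $\pi_0(E^{S^1})=\pi_0E\oplus\pi_1E$.
\item We write $\delta$ for the connecting map of $0\to\Z/24\to\Q/24\Z\to\Q/\Z\to0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces of commuting automorphisms}
For a variety $\pi\colon X\to\operatorname{Spec}k$, let $M(X)=(\pi_!\one_X)^\vee$ be its compactly supported motive. It is dualisable \cite[\S3.1]{ANP}, and it equals $\Sigma^\infty X_+$ when $X$ is smooth and projective. By the six-functor formalism, $M$ is a symmetric monoidal functor on the groupoid of varieties. A closed subvariety $Z$ stable under a group gives an equivariant cofibre sequence $M(Z)\to M(X)\to M(X\setminus Z)$.

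Let an abelian group $A$ act on $X$. Taking traces on $M(X)$ gives a map of spaces
\[
A\times BA=\operatorname{Map}(S^1,BA)\longrightarrow\Omega^\infty\End(\one_k).
\]
On the component of $g\in A$ it determines a class $\tr(g)\in\pi_0\End(\one_k)$ and a homomorphism
\[
T_X(g,-)\colon A\to\Pi(k).
\]
Equivalently, the pair $(\tr(g),T_X(g,h))$ is the trace of $g$ in $\Fun(S^1,\SH(k))$, where $M(X)$ is given the monodromy $h$.

\begin{lem}\label{lem:traces}
Let $f$ be an automorphism of $X$ and let $N\ge1$. Then
\begin{enumerate}
\item $T_X(\id,f)=\chi_1([X,f])$;
\item $T_X(f,f)=0$;
\item $\tr(f^N)=\tr(\Psi_N)$ and $T_X(f^N,f)=T_{X^N}(\Psi_N,\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the categorical description of $\chi_1$ in \cite[\S3]{ANP}. The trace of automorphisms is invariant under rotation of the circle \cite[Theorem 2.14]{HSS}. The rotation orbit of $f$ in $\operatorname{Map}(S^1,BA)$ is the loop $f$, which gives (2).

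In any symmetric monoidal category, the trace of $f^{\otimes N}$ followed by a cyclic shift is the trace of $f^N$. Apply this in $\Fun(S^1,\SH(k))$ to $M(X)$ with monodromy $f$. We get $\tr(f^N)=\tr(\Psi_N)$ and $T_X(f^N,f)=T_{X^N}(\Psi_N,f^{\times N})$. Now $f^{\times N}=\gamma\Psi_N$, and $T_{X^N}(\Psi_N,\Psi_N)=0$ by (2).
\end{proof}

\subsection{\'Etale realisation and the first motivic stem}
From now on $p\in\{2,3\}$ is invertible in $k$. Take the $\infty$-category of sheaves of spectra on the small \'etale site of $k$, pass to its left completion so that Postnikov towers converge, and let $\cS$ be the $p$-completion of the result. Equivalences in $\cS$ are detected on the stalk at $\kbar$, modulo $p$. We regard spectra as completed constant sheaves and write $\Gamma$ for global sections.

Bachmann's rigidity theorem \cite[Theorem 3.1]{Bac} identifies $p$-complete \'etale motivic spectra with $p$-complete hypersheaves on the small \'etale site. It gives a colimit-preserving symmetric monoidal functor
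\[
\Rl\colon\SH(k)\to\cS.
\]
\'Etale realisation with finite coefficients commutes with $\pi_!$ \cite{CD}. So for $m$ a power of $p$,
\[
\Rl M(X)\otimes H\Z/m\simeq R\Gamma_c(X_{\kbar},\Z/m)^\vee .
\]
Write $\pi_t$ for the $p$-completed $t$-th stable homotopy group of spheres.

\begin{prop}\label{prop:detect}
Realisation induces an isomorphism $\Pi(k)_{(p)}\cong\pi_1\Gamma(\tau_{\le3}\Sph)$. It carries $(K_2^M(k)/24)_{(p)}$ onto the subgroup $H^2(k,\pi_3)$, by the norm residue isomorphism and a choice of generator of $\pi_3$. For $p=2$ and $j=1,2$, it also induces isomorphisms
\[
(\GW(k)/I^{j+1})\otimes\Z_2\cong\pi_0\Gamma(\tau_{\le j}\Sph).
\]
\end{prop}

\begin{proof}
Consider the spectral sequences $H^s(k,\pi_t)\Rightarrow\pi_{t-s}\Gamma(\tau_{\le j}\Sph)$, where $t\le j$. Classes with $s=0$ come from the completed sphere and support no differentials. Hence no class with $s\le2$ is hit. So the graded pieces of $\pi_1\Gamma(\tau_{\le3}\Sph)$ are subgroups of $H^s(k,\pi_{s+1})$ for $s\le2$. For $j\le 2$, those of $\pi_0\Gamma(\tau_{\le j}\Sph)$ are subgroups of $H^s(k,\pi_s)$ for $s\le j$.

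The sheaf $\Rl\mathbb G_m$ has stalk a completed circle and lowest homotopy sheaf $\Z_p(1)$. The class $\Rl[a]$ is detected, up to sign, by the Kummer class $(a)$. The maps $\eta$ and $\nu$ induce surjections $\Z_p(1)\to\pi_1$ and $\Z_p(2)\to\pi_3$. Indeed they are defined over $\Z[1/p]$, so this can be checked over $\mathbb C$, where they are the classical Hopf maps. Note that $\mu_8^{\otimes2}$ and $\mu_3^{\otimes2}$ are constant.

It follows that $\nu[a][b]$ is detected by $(a)\cup(b)$ in $H^2(k,\pi_3)$. For $p=2$, the class $\langle a\rangle-1$ is detected by $(a)$ in $H^1(k,\pi_1)$, and a product of two such classes by the cup product in $H^2(k,\pi_2)$. The assertions on $K_2^M$ and $\GW$ now follow from the Merkurjev--Suslin theorem and Milnor's isomorphism $K_2^M(k)/2\cong I^2/I^3$. This finishes the case $p=3$.

For $p=2$, the image of $\etat x$ in $H^0(k,\pi_1)\oplus H^1(k,\pi_2)$ is given by the rank modulo $2$ and the discriminant of $x\in\GW(k)$. So realisation is surjective. An element of its kernel has the form $\etat x+y$, with $y\in K_2^M(k)/8$ and $x\in2\Z+I^2$. By \eqref{eq:12} it lies in $K_2^M(k)/8$, where realisation is injective.
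\end{proof}

We use these identifications without further comment. Multiplication by $\etat$ gives a map $\Sigma\tau_{\le2}\Sph\to\tau_{\le3}\Sph$. Hence $\etat x$ depends only on the class of $x$ in $\GW(k)/(2,I^3)$.

\section{Periodic orbits and the circle transfer}\label{sec:orbits}

In this section all cyclic groups have order a power of $p$. We first compute $T_W(g,\gamma)$ when $\gamma$ has finite order, and then reduce Theorem \ref{main:orbits} to this case.

\subsection{The index of an equivariant automorphism}

\begin{lem}\label{lem:Tate}
Let $C=C_m$ act freely on a variety $Y$, and put $E=\Rl M(Y)\otimes\Rl M(Y)^\vee$. Then the norm map $\Nm\colon E_{hC}\to E^{hC}$ is an equivalence in $\cS$.
\end{lem}

\begin{proof}
We must show that the Tate construction of $E/p$ vanishes. This sheaf is bounded below, and it is the limit of the sheaves $E\otimes(\tau_{\le i}\Sph)/p$. The Tate construction commutes with this limit, since the fibres become arbitrarily highly connected. Each term is a finite extension of shifts of $E\otimes H\F_p=P\otimes P^\vee$, where $P=R\Gamma_c(Y_{\kbar},\F_p)^\vee$.

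The complex $P\otimes P^\vee$ is bounded, so its Tate construction can be computed on the stalk. As the action is free, $P$ is perfect over $\F_p[C]$ \cite[Proposition 3.5]{DL}. The same is then true of $P\otimes P^\vee$, so its Tate construction is zero.
\end{proof}

Let $\epsilon\colon\Sigma^\infty BC_{m+}\to\Sph$ be the augmentation. Let $\iota_m\in H^1(BC_m,\frac1m\Z/\Z)$ be the character sending $\gamma$ to $1/m$.

\begin{defn}\label{def:index}
In the situation of Lemma \ref{lem:Tate}, let $g$ be an automorphism of $Y$ commuting with $C$. It defines a class in $\pi_0\Gamma(E^{hC})$. The \emph{index} $J(Y,g)$ is the image of this class under
\[
\pi_0\Gamma(E^{hC})\xrightarrow{\Nm^{-1}}\pi_0\Gamma(E_{hC})\xrightarrow{\ \mathrm{ev}\ }\pi_0\Gamma(\Sigma^\infty BC_+).
\]
Put $\psi(Y,g)=\iota_mJ(Y,g)\in H^1(k,\Q/\Z)$. For $p=2$, let $a(Y,g)$ be the image of $\epsilon J(Y,g)$ in $\pi_0\Gamma(\tau_{\le2}\Sph)/2=\GW(k)/(2,I^3)$. For an automorphism $f$ of $X$, put
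\[
a_m(f)=a(X^{[m]},\Psi_m),\qquad\psi_m(f)=\psi(X^{[m]},\Psi_m).
\]
\end{defn}

Tensoring with $H\Z/m$ gives a description of $\psi$ by complexes of Galois modules. Put $P=R\Gamma_c(Y_{\kbar},\Z/m)^\vee$. Then $\psi(Y,g)$ is the image of $g$ under
\begin{equation}\label{eq:psi}
H^0\big(k,(P\otimes P^\vee)^{hC}\big)\cong H^0\big(k,(P\otimes P^\vee)_{hC}\big)\to H^0\big(k,(\Z/m)_{hC}\big)\xrightarrow{\iota_m}H^1(k,\tfrac1m\Z/\Z).
\end{equation}

Now let $C_N$ act on a variety $W$, not necessarily freely, and let $g$ be an automorphism commuting with the action. Let $t(W,g)\in\pi_0\big(\End(\one_k)^{BC_N}\big)$ be the trace of $g$ in $\Fun(BC_N,\SH(k))$. For $m\mid N$, let $W_m\subset W$ be the locus of points whose orbit has exactly $m$ elements. The quotient $C_m$ of $C_N$ acts freely on $W_m$. Write $\Nm_m$ for the composite $\Sigma^\infty BC_{m+}\to\Sph^{BC_m}\to\Sph^{BC_N}$ of the norm and inflation.

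\begin{lem}\label{lem:decomp}
We have $\Rl t(W,g)=\sum_{m\mid N}\Nm_mJ(W_m,g)$ in $\pi_0\big(\Gamma(\Sph)^{BC_N}\big)$.
\end{lem}

\begin{proof}
The fixed loci of the subgroups of $C_N$ form a filtration of $W$ by closed subvarieties, stable under $C_N$ and $g$. The strata are the $W_m$. Traces are additive in cofibre sequences \cite{May}, so $t(W,g)=\sum t(W_m,g)$. Finally $\Rl t(W_m,g)=\Nm_mJ(W_m,g)$, because the norm is natural for the evaluation map $E\to\Sph$.
\end{proof}

\subsection{The circle transfer}
Restrict the norm $\Sigma^\infty BC_{m+}\to\Sph^{BC_m}$ along the loop $\gamma\colon S^1\to BC_m$. We get a map to $\Sph^{S^1}=\Sph\oplus\Sigma^{-1}\Sph$. Its first component is the transfer $\tf_m$. Call its second component $\phi_m$.

\begin{lem}\label{lem:circle}
There is a generator $\nut$ of $\pi_3\Sph=\Z/24$, independent of $m$, such that
\[
\phi_m=\etat(\tf_m-\epsilon)+\nut\cdot\delta(\iota_m)
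\]
as maps $\Sigma^\infty BC_{m+}\to\Sigma^{-1}\tau_{\le3}\Sph$.
\end{lem}

\begin{proof}
The norm is adjoint to the stable cohomotopy class of the covering of $BC_m\times BC_m$ given by the biset $C_m$. Pull this covering back to a covering $\varpi\colon Z\to BC_m\times S^1$. Then
\[
\varpi_!(1)=\tf_m+\phi_m\cdot z,
\]
where $z$ generates the reduced stable cohomotopy of $S^1$. We have $Z=EC_m\times_{C_m}(\mathbb R/m\Z)$. So $Z\to BC_m$ is a principal circle bundle, and its Chern class modulo $24$ is $\pm\delta(\iota_m)$. Here and below the signs do not depend on $m$.

Give the circle its invariant framing and integrate along the fibres over $BC_m$. For the trivial bundle, $\int1=\etat$ and $\int z=\pm1$. The covering $\varpi$ respects the framings. Therefore
\[
\etat\tf_m\pm\phi_m=\int_{Z/BC_m}1.
\]
The right-hand side is pulled back from the circle transfer $\Sigma^\infty\mathbb{CP}^\infty_+\to\Sigma^{-1}\Sph$. This map is $\etat$ on the base point. As $\mathbb{CP}^\infty$ is simply connected, after truncation its reduced part is $\alpha\cdot c_1$ for some $\alpha\in\pi_3\Sph$. Since $2\etat=0$, the formula holds with $\nut=\pm\alpha$.

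The fibre of the circle transfer is the Thom spectrum $\mathbb{CP}^\infty_{-1}$ (see \cite{MS}). So $\alpha$ attaches its $2$-cell to its $(-2)$-cell. In the cohomology of this spectrum, $\mathrm{Sq}^4(x^{-1})=x$ modulo $2$ and $P^1(x^{-1})=-x$ modulo $3$. Hence $\alpha$ is a generator.
\end{proof}

\begin{defn}\label{def:beta}
For $\psi\in H^1(k,\Q/\Z)$, let $\beta(\psi)\in K_2^M(k)/24$ be the element whose $p$-primary part realises to $\nut\cdot\delta(\psi)\in H^2(k,\pi_3)$.
\end{defn}

By Proposition \ref{prop:detect}, this is the map $\beta$ described in the introduction.

\begin{prop}\label{prop:cyclic}
Let $C_N$ act on a variety $W$, and let $g$ be an automorphism commuting with the action. Then
\[
T_W(g,\gamma)_{(p)}=\etat\Big(\tr(g)-\sum_{m\mid N}a(W_m,g)\Big)+\beta\Big(\sum_{m\mid N}\psi(W_m,g)\Big),
\]
where the first term is omitted if $p=3$.
\end{prop}

\begin{proof}
Restrict the identity of Lemma \ref{lem:decomp} along $\gamma\colon S^1\to BC_N$. Its two components are
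\[
\Rl\tr(g)=\sum_m\tf_mJ(W_m,g),\qquad\Rl T_W(g,\gamma)=\sum_m\phi_mJ(W_m,g).
\]
Now apply Lemma \ref{lem:circle} and Proposition \ref{prop:detect}.
\end{proof}

\subsection{Passing to a high iterate}

\begin{lem}\label{lem:continuity}
Let $X$, $f$ and $N$ be as in Theorem \ref{main:orbits}. Then, in $\Pi(k)_{(p)}$,
\[
T_X(f^N,f)=T_X(\id,f)\qquad\text{and}\qquad\etat\tr(f^N)=\etat\chi_0(X).
\]
\end{lem}

\begin{proof}
We work in $\Fun(S^1,\cS)$. Let $V$ be $\Rl M(X)$ with monodromy $f$, and consider its endomorphism $y=f^q-1$. Put $w=8$ if $p=2$ and $w=3$ if $p=3$, and let $D=(\tau_{\le3}\Sph)/w$.

The homotopy groups of $D$ have total length at most $13$, so $D$ is an extension of at most $13$ shifts of $H\F_p$. The object $V\otimes H\F_p$ has at most $2n+1$ non-zero homotopy sheaves, and $y$ is zero on each of them. Exponents of nilpotence add in cofibre sequences. Hence $y^\ell$ is null on $V\otimes D$ for $\ell=13(2n+1)$.

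For $h\in\Z[f]$, the composite of $\tr(y^\ell h)$ with $\Sph\to D$ factors through the endomorphism $y^\ell\otimes\id$ of $V\otimes D\otimes V^\vee$. It is therefore null. So the image of $\tr(y^\ell h)$ in
\begin{equation}\label{eq:pair}
\pi_0\Gamma(\tau_{\le3}\Sph)\oplus\pi_1\Gamma(\tau_{\le3}\Sph)
\end{equation}
is divisible by $w$.

If $p^s\ge\ell$, then $f^{qp^s}-1$ lies in the ideal $(p,y^\ell)$ of $\Z[f]$. For $p=2$, squaring twice gives $f^{4q2^s}-1\in(8,y^\ell)$. Since $N\ge4\ell q$, in both cases $f^N-1\in(w,y^\ell)$. So the traces of $f^N$ and of $\id$ in \eqref{eq:pair} differ by a multiple of $w$. The lemma follows, because $w$ kills $\Pi(k)_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:orbits}]
By Lemmas \ref{lem:traces} and \ref{lem:continuity}, in $\Pi(k)_{(p)}$ we have
\[
\chi_1([X,f])=T_X(f^N,f)=T_{X^N}(\Psi_N,\gamma),\qquad\etat\tr(\Psi_N)=\etat\chi_0(X).
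\]
Repeating an $m$-tuple $N/m$ times identifies $X^{[m]}$ with the stratum $(X^N)_m$. This identification respects $\gamma$ and takes $\Psi_m$ to $\Psi_N$. Now apply Proposition \ref{prop:cyclic} with $W=X^N$ and $g=\Psi_N$.
\end{proof}

\section{The orbit counts in Hermitian $K$-theory}\label{sec:Hermitian}

In this section $p=2$. The group $C=C_N$ acts on a smooth projective variety $W$, and $g$ is an automorphism of $W$ commuting with $C$. We write $KQ$ for the motivic Hermitian $K$-theory spectrum, $u$ for its unit, and $KQ(k)$ for the spectrum of maps $\one_k\to KQ$.

\subsection{The form on a derived fixed scheme}

\begin{defn}\label{def:H}
Let $\Delta\colon W\to W\times W$ be the diagonal, and put
\[
H(W,g)=R\Gamma\big(W,\ L(g,\id)^*\Delta_*\mathcal O_W\big).
\]
Start from the unit form on $\mathcal O_W$ and form the two push-forwards using Grothendieck duality, as in \cite[\S8]{LR}. This gives a non-degenerate $C$-invariant symmetric form on $H=H(W,g)$. Its class in the Grothendieck group of orthogonal representations of $C$ is
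\[
[H]=[H^0]+\sum_{i>0}(-1)^i[H^i\oplus(H^i)^\vee],
\]
where the terms in the sum carry hyperbolic forms. For $g=\id$ we use the complex $\Hdg(W)$ instead. For an automorphism $f$ of a smooth projective variety $X$, put
\[
Q_m(f)=[H(X^m,\Psi_m)^{C_m}]\in\GW(k).
\]
\end{defn}

Projection to the first factor identifies the derived fixed scheme of $\Psi_m$ with that of $f^m$. So this agrees with the description in the introduction.

An orthogonal representation defines a map $BC\to\Omega^\infty KQ(k)$. Let $B_i$ be the $i$-skeleton of a finite type model of $BC$.

\begin{lem}\label{lem:Borel}
For every $i$, the classes $u(t(W,g))$ and $[H(W,g)]$ have the same image in $\pi_0\big(KQ(k)^{B_i}\big)$.
\end{lem}

\begin{proof}
Choose a $k$-representation $V$ of $C$, of dimension $d>i$, such that $C$ acts freely on $U=V\setminus0$. For $N\ge2$ a sum of copies of $k[t]/(t^{N/2}+1)$ will do. Put $L=U/C$, and let $\pi\colon W_L=(W\times U)/C\to L$ be the associated smooth projective family. The automorphism $g$ descends to an $L$-automorphism $g_L$.

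The duality data for $W_L$ are described in \cite[Construction 2.12]{LR}. They express $\tr(g_L)$ as the composite of the Pontryagin--Thom map, the map induced by the graph $(g_L,\id)$, and the collapse onto the diagonal. Hence
\[
u(\tr(g_L))=\pi_*(g_L,\id)^*\Delta_*(1)\in KQ^{0,0}(L).
\]
Levine and Raksit prove that these push-forwards are the ones given by Grothendieck duality \cite[\S\S7--8]{LR}. For $g=\id$ the result is the relative Hodge form \cite[Theorem 8.6]{LR}. By flat base change and sublagrangian reduction, the right-hand side is therefore the class of the orthogonal bundle on $L$ associated with $[H(W,g)]$.

Pull back along $U_{hC}\to L$. The two sides become the pull-backs of $u(t(W,g))$ and $[H(W,g)]$ along $U_{hC}\to BC$. The cofibre of $\Sigma^\infty U_{hC+}\to\Sigma^\infty BC_+$ is $(\Sigma^\infty V/U)_{hC}$, which is $d$-connective in the homotopy $t$-structure. Since $i<d$, Morel's connectivity theorem shows that $\Sigma^\infty B_{i+}\to\Sigma^\infty BC_+$ lifts to $\Sigma^\infty U_{hC+}$. The lemma follows.
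\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:comparison}
In $\Pi(k)$ we have
\[
\etat[H(W,g)^C]=\sum_{m\mid N}\etat\langle m\rangle\,a(W_m,g).
\]
\end{thm}

\begin{proof}
For $N=1$ this is Lemma \ref{lem:Borel}, so let $N\ge2$. Write $H=H(W,g)$ and $J_m=J(W_m,g)$.

\emph{Step 1: three sheaves.} For a finite \'etale $k$-algebra $k'$, let $\cG(k')$ be the connective cover of $KQ(k')$. This is the group completion of the groupoid of non-degenerate symmetric forms. Let $\cG_C(k')$ be the group completion of the groupoid of orthogonal representations of $C$, and put $\cK(k')=L_{K(1)}KQ(k')$. We use the same letters for the associated objects of $\cS$. There are maps
\[
\cG_C\to\cG^{B_i}\to\cK^{B_i},\qquad\mathrm{inv}\colon\cG_C\to\cG,
\]
where $\mathrm{inv}$ takes invariants.

The rigidity theorems of Suslin and Karoubi \cite{Sus,Kar} identify the $2$-completed algebraic and Hermitian $K$-theory of $\kbar$ with those of the topological field $\mathbb C$. The identifications are induced by ring homomorphisms, passing through the Witt vectors in positive characteristic. Over each of the rings involved, decomposition into characters gives $\cG_C\simeq\cG^2\times K^{N/2-1}$. So rigidity applies to $\cG_C$ as well. After $2$-completion, the stalk of $\cG$ is thus $ko$, and the stalk of $\cG_C\to\cK^{B_i}$ is the usual map
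\[
\tau_{\ge0}KO_C\to KO^{B_i}.
\]
Here $KO_C$ is the equivariant real $K$-theory spectrum of a point.

The unit $\Sph\to\End(\one_{\kbar})$ is a $2$-adic equivalence \cite{Lev,WO}. So the object of $\cS$ associated with $k'\mapsto\End(\one_{k'})$ is $\Sph$, and $\Rl$ is inverse to the unit. Consequently the composite $\End(\one_k)\xrightarrow{u}\cG(k)\to\Gamma(\cG)$ is $\Rl$ followed by the unit $\Sph\to\cG$.

\emph{Step 2: a class which vanishes on all skeleta.} The permutation form $k[C_m]$ is an orthogonal representation of $C$, on which $C_m$ acts by automorphisms. It gives a map $\alpha_m\colon\Sigma^\infty BC_{m+}\to\cG_C$. The composite to $\cG^{B_i}$ comes from the biset $C_m$, so it is $\Nm_m$ followed by the unit. By Lemmas \ref{lem:decomp} and \ref{lem:Borel}, the class
\[
x=[H]-\sum_{m\mid N}\alpha_m(J_m)\in\pi_0\Gamma(\cG_C)
\]
maps to zero in $\pi_0\Gamma(\cK^{B_i})$ for every $i$.

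\emph{Step 3: completion.} Put $F=\tau_{\le2}(\cG_C/2)$ and $F_i=\tau_{\le2}\tau_{\ge0}(\cK^{B_i}/2)$. Passing to the connective cover does not change $\pi_0\Gamma$, so $x$ maps to zero in each $\pi_0\Gamma(F_i)$. We claim that it maps to zero in $\pi_0\Gamma(F)$.

The Atiyah--Segal theorem \cite[Theorem 7.1]{AS} identifies the tower of real $K$-groups of the $B_i$, as a pro-group, with the quotients of $KO_C^*$ by the powers of the augmentation ideal. The same holds with coefficients in $\Z/2$. Since $C$ is a $2$-group, this ideal is nilpotent modulo $2$. Hence $F\to\{F_i\}$ is a pro-isomorphism on homotopy sheaves.

Let $D_i$ be the fibre of $F\to F_i$. The homotopy sheaves of the $D_i$ lie in degrees $-1$ to $2$ and form pro-zero towers. So $D_i\to D_0$ is null for large $i$, and therefore so is $D_i\to F$. The image of $x$ in $\pi_0\Gamma(F)$ lifts to $D_i$, which proves the claim.

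\emph{Step 4: invariants.} The invariant line in $k[C_m]$ has the form $\langle m\rangle$, and $C_m$ acts trivially on it. So $\mathrm{inv}\circ\alpha_m=\langle m\rangle\epsilon$. The map $\Sph\to ko$ is an isomorphism on $\pi_0$, $\pi_1$ and $\pi_2$, so the unit identifies $\tau_{\le2}(\Sph/2)$ with $\tau_{\le2}(\cG/2)$. Applying $\mathrm{inv}$ to the claim, and using the end of Step 1, we find
\[
\Rl[H^C]=\sum_{m\mid N}\Rl\langle m\rangle\cdot\epsilon J_m\quad\text{in }\pi_0\Gamma\big(\tau_{\le2}(\Sph/2)\big).
\]
Since $2\etat=0$, multiplication by $\etat$ extends to a map $\Sigma\tau_{\le2}(\Sph/2)\to\tau_{\le3}\Sph$. Applying this map gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Hodge}]
Write $Q_m=Q_m(f)$ and $a_m=a_m(f)$, and put $Q_{1/2}=0$. Theorem \ref{thm:comparison} for $(X^m,\Psi_m)$ gives $\etat Q_m=\sum_{d\mid m}\etat\langle d\rangle a_d$. Hence
\[
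\etat a_m=\etat\langle m\rangle(Q_m-Q_{m/2}).
\]
For $m$ a power of $2$ we have $\langle m\rangle-\langle2m\rangle\equiv\langle1,2\rangle$ modulo $2$. Summing over $m\mid N$ gives
\[
\etat\sum_{m\mid N}a_m=\etat\Big(\langle N\rangle Q_N+\langle1,2\rangle\sum_{m\mid N,\ m<N}Q_m\Big).
\]
Substitute this and $\chi_0(X)=[\Hdg(X)]$ into Theorem \ref{main:orbits}.
\end{proof}

\section{Example computations of $\chi_1$}\label{sec:examples}

\subsection{Automorphisms of finite order}
As in the introduction, to compute the $p$-primary part we may assume that the order is a power of $p$. Put $R_m=(\Z/m)[t]/(t^m-1)$, and let $\CT\colon R_m\to\Z/m$ be the coefficient of $t^0$.

\begin{prop}\label{prop:finite}
Let $f$ be an automorphism of a smooth projective variety $X$ with $f^N=\id$, where $N$ is any power of $p$. Let $X_m\subset X$ be the locus of points of exact period $m$. Then the formula of Theorem \ref{main:Hodge} (for $p=2$) or of Theorem \ref{main:orbits} (for $p=3$) holds with $Q_m(f)$ and $\psi_m(f)$ replaced by
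\[
[\Hdg(X^{f^m})^f]\qquad\text{and}\qquad\psi(X_m,\id).
\]
Moreover, let $t$ act through $f$ on $P=R\Gamma_c((X_m)_{\kbar},\Z/m)^\vee$, and put $v_\sigma(t)=\det_{R_m}(\sigma\mid P)$ for $\sigma\in\Gal_k$. Then
\[
\psi(X_m,\id)(\sigma)=\pm\frac1m\CT\Big(\frac{t\,v_\sigma'(t)}{v_\sigma(t)}\Big),
\]
where the sign is universal and depends only on orientation conventions.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:cyclic} with $W=X$, $\gamma=f$ and $g=\id$. For $p=2$, the fixed loci $X^{f^m}$ are smooth and projective, and their strata are the $X_d$ with $d\mid m$. Apply Theorem \ref{thm:comparison} to them and argue as in the proof of Theorem \ref{main:Hodge}.

For the last assertion, restrict \eqref{eq:psi} along the map $\Z\to\Gal_k$ sending $1$ to $\sigma$. The functional $\CT$ identifies $\operatorname{RHom}_{R_m}(P,R_m)$ with $P^\vee$. So evaluation factors as
\[
P\otimes P^\vee\to R_m\xrightarrow{\CT}\Z/m.
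\]
On homotopy orbits, the first map is the Hattori--Stallings trace, with values in the Hochschild complex $(R_m)_{hC_m}$ of $R_m$ over $\Z/m$. The degree one component of the trace of the identity is the Dennis trace of $[P,\sigma]\in K_1(R_m)=R_m^\times$. Up to sign this is $dv_\sigma/v_\sigma\in R_m\,dt/t$. The second map sends $h\,dt/t$ to $\CT(h)$ times the class of $\gamma$ in $H_1(C_m,\Z/m)$.
\end{proof}

\subsection{Involutions}

\begin{lem}\label{lem:quadratic}
Let $(d)\in H^1(k,\Q/\Z)$ be the quadratic character of $d\in k^\times$. Then
\[
\beta((d))=\{-1,d\}+12\{2,d\}.
\]
\end{lem}

\begin{proof}
All terms are killed by $2$. So we may work modulo $8$, and the choice of generator in Definition \ref{def:beta} plays no role. We must compute the connecting map $\delta$ of
\[
0\to\Z/8\to\Z/16\to\Z/2\to0.
\]
Let $\delta'$ be the connecting map of the sequence with middle term $\mu_{16}^{\otimes2}$. The class $(d)$ is the product of $-1\in H^0(k,\mu_2)$ with the Kummer class of $d$ in $H^1(k,\mu_{16})$. The connecting map of $\mu_8\to\mu_{16}\to\mu_2$ sends $-1$ to its Kummer class. Hence $\delta'((d))=\{-1,d\}$.

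An element $\sigma$ acts on $\mu_{16}^{\otimes2}$ by $1$ if it fixes $\sqrt2$, and by $9$ otherwise. So $\delta((d))-\delta'((d))$ is the image of $(2)\cup(d)$ under $\Z/2\to\Z/8$. This image is $4\{2,d\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:involution}]
As $f^2=\id$, the class $\chi_1([X,f])$ is $2$-primary. Put $H^\pm=[\Hdg(X)^\pm]$ and $z=\chi_0(X)-\chi_0(X^f)$. Write $J=J(X_2,\id)$ and $\psi(X_2,\id)=(d)$.

By Lemma \ref{lem:decomp}, $\Rl z=\tf_2J$. The transfer for $C_2$ has degree $2$ on the base point, and it sends the loop $\gamma$ to the class $\etat$ of a transposition. So $\Rl z=2\epsilon J+\Rl(\langle d\rangle-1)$ in $\pi_0\Gamma(\tau_{\le1}\Sph)$. By Proposition \ref{prop:detect},
\[
z\equiv\langle d\rangle-1\pmod{(2,I^2)},\qquad\text{and so}\qquad d=\disc z.
\]

Now apply Proposition \ref{prop:finite} with $N=2$. Using $2\etat=0$, we obtain
\begin{align*}
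\chi_1([X,f])&=\etat\big(H^++H^-+\langle2\rangle H^++\langle1,2\rangle\chi_0(X^f)\big)+\beta((d))\\
&=\etat\langle2\rangle H^-+\etat(\langle2\rangle-1)z+\beta((d)).
\end{align*}
The middle term is $12\{2,d\}$, by \eqref{eq:12} and $\etat I^3=0$. Lemma \ref{lem:quadratic} gives the first formula.

Both $g\mapsto\chi_1([\PP^1,g])$ and $g\mapsto\{-1,\det g\}$ are homomorphisms on $\mathrm{PGL}_2(k)$. This group is generated by involutions, so we may assume that $g$ is one. Then $g$ has trace zero, and its fixed scheme is $\operatorname{Spec}k[x]/(x^2+\det g)$. The trace form of this scheme has discriminant $-\det g$, while $\chi_0(\PP^1)$ has discriminant $-1$. Since $\Hdg(\PP^1)^-=0$, we get $\chi_1([\PP^1,g])=\{-1,\det g\}$.

The graph of any $g$ is linearly equivalent to the diagonal, so $g$ acts as the identity on the Chow motive. Over $\Q$, take $g(x)=3x$. The tame symbol of $\{-1,3\}$ at $3$ is $-1$, which is not a $24$th power in $\F_3$. So $\chi_1([\PP^1,g])\ne0$.
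\end{proof}

\begin{ex}
Let $X$ be the smooth projective curve $y^2=F(x)$, where $F$ is separable of degree $2r+2$. Let $f$ be the hyperelliptic involution. We have $[\Hdg(X)^-]=-r\langle1,-1\rangle$ and $\chi_0(X)=(1-r)\langle1,-1\rangle$. The fixed scheme is $\operatorname{Spec}k[x]/(F)$. Hence
\[
\chi_1([X,f])=r\,\etat\langle1,-1\rangle+\{-1,(-1)^{r+1}\disc F\}.
\]
The image under $u$ records only the parity of the genus. The full invariant also involves the discriminant of $F$.
\end{ex}

\section{The Hermitian part on all of $K_1(\Var_k)$}\label{sec:all}

Let $\Sph_2$ be the $2$-completed sphere. The trace of the identity \cite[Remark 6.6]{HSS} is a map of spectra $\tr\colon K(\Sph_2)\to\Sph_2$ which preserves the unit.

\begin{lem}\label{lem:Hilbert}
On $\pi_2$, the map $\tr$ is the composite of $K_2(\Sph_2)\to K_2(\Q_2)$ with the Hilbert symbol. On $K_1(\Sph_2)=\Z_2^\times$ it is reduction modulo $4$.
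\end{lem}

\begin{proof}
For $R=\Sph$ and $R=\Sph_2$, the fibre of $K(R)\to K(\pi_0R)$ is $1$-connected, with second homotopy group $\pi_1R=\Z/2$ \cite[Proposition 1.2]{Wal}. For $R=\Sph$ this group maps to zero in $K_2(R)$, because $K_2(\Sph)\cong K_2(\Z)$ \cite{BW}. By naturality the same holds for $\Sph_2$. Together with the localisation sequence, this gives
\[
K_2(\Sph_2)\cong K_2(\Z_2)\cong K_2(\Q_2).
\]
By Moore's theorem, the Hilbert symbol is the only non-zero homomorphism from this group to $\Z/2$. The trace is non-zero on $\etat^2$, which proves the first assertion.

For $v\in\Z_2^\times$, the class $\etat v$ maps to $\{-1,v\}\in K_2(\Q_2)$. So $\etat\tr(v)=\tr(\etat v)$ is non-zero exactly when $v\equiv-1\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:all}]
By \eqref{eq:RSO} and \eqref{eq:12}, we can write
\[
\chi_1(\xi)\equiv j\etat+\etat(\langle s\rangle-1)\pmod{K_2^M(k)/24}
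\]
with $j\in\{0,1\}$ and $s\in k^\times$. The class $u(\etat\langle a\rangle)$ is represented by the swap on $\langle a,a\rangle$. This is the reflection in a vector $v$ with $B(v,v)=2a$. Hence $u\chi_1(\xi)=((-1)^j,2^js)$, and it remains to identify $j$ and $s$.

Take $p=2$ and fix $\sigma\in\Gal_k$. The stalk of $\Rl$, with the action of $\sigma$, is an exact symmetric monoidal functor from compact motivic spectra to $\Fun(S^1,\operatorname{Perf}(\Sph_2))$. It induces a map $K(\Var_k)\to K(\Sph_2)^{S^1}$. Let $(\xi_1,\xi_2)\in K_1(\Sph_2)\oplus K_2(\Sph_2)$ be the image of $\xi$. Up to inverses, which come from dualising and do not matter here, these classes map to $\det\xi$ and $\{\xi,\sigma\}$.

By naturality of the trace, the restriction of $\Rl\chi_1(\xi)$ along $\sigma$ is
\[
(\tr\xi_1,\tr\xi_2)\in\pi_1\big(\Sph_2^{S^1}\big)=\pi_1\oplus\pi_2.
\]
By the proof of Proposition \ref{prop:detect}, it is also $(j,\sigma(\sqrt s)/\sqrt s)$. Lemma \ref{lem:Hilbert} finishes the proof.
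\end{proof}

\begin{rem}
For $\xi=[X,f]$ with $X$ smooth and projective, Theorem \ref{main:all} and \cite{ANP} compute the same pair. Together they express the spinor norm of $f$ on Hodge cohomology through the commuting actions of $f$ and $\Gal_k$ on $2$-adic cohomology.
\end{rem}

\end{document}
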